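# Reconstructing the CP-odd Higgs from its Photon Recoil at a Muon Collider

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a light pseudoscalar $A$ of the lepton-specific (Type-X) two-Higgs-doublet model (2HDM) in $\mu^+\mu^-\to\gamma A\to\gamma\tau^+\tau^-$, at 3 TeV with $1\ {\rm ab}^{-1}$. The existing projection uses leptonic $\tau$ decays and needs $\tan\beta\simeq60$ for a $5\sigma$ signal. We reconstruct $m_A$ from the photon recoil and derive the line shape in closed form for every $\tau$ decay mode. At leading power it is independent of the mass and boost of $A$ when written in a suitable variable. This gives an analytic treatment of the hadronic modes and of the irreducible $\gamma\tau^+\tau^-$ background, which an angular separation cut does not remove. For $m_A=30$–$50$ GeV, the $5\sigma$ threshold falls to $\tan\beta=19$–$21$ at parton level. It is $26$–$28$ if half of the selected signal is lost in a real experiment, and the earlier benchmarks then need about 13 times less luminosity. The calculation is at leading order and uses no event simulation.

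## I. Introduction

The muon $(g-2)$ has long been the main motivation for a light pseudoscalar with enhanced couplings to leptons. The latest Standard Model (SM) prediction agrees with the measurement [1]. A direct search must therefore reach couplings well below those once needed to explain the excess.

A muon collider can produce such a particle through its muon coupling, in association with a photon [2,3]. Das and Ghosh [4] applied this idea to a generalized 2HDM with $m_A=30$–$50$ GeV. In the $\ell^+\ell'^-\gamma$ plus missing energy channel they found $4.0$–$6.9\sigma$ for $\tan\beta=55$–$75$. To our knowledge, this remains the best muon collider projection for a spin-zero state in this mass range that decays to $\tau$ pairs.

Related studies mostly concern heavier states. The muon collider analysis of Ref. [5] treats scalars above 200 GeV. For a $Z'$ in the $\gamma\tau^+\tau^-$ channel, Ref. [6] uses the photon spectrum and Ref. [7] assumes a $\pm5\%$ ditau mass window. Ref. [8] treats collimated pairs as unresolved and finds that this channel rapidly loses sensitivity below 100 GeV.

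In this work we include the hadronic $\tau$ decays, which occur in seven eighths of the signal events, and we reconstruct the resonance. The reconstruction uses the collinear approximation of Ellis, Hinchliffe, Soldate and van der Bij [9], whose performance has been studied by simulation, also for boosted pairs [10,11]. Our new results are its analytic line shape, a bound on the mass-window efficiency for all decay modes, and the resulting reach.

Section II fixes the couplings. Sections III and IV give the present status of $(g-2)_\mu$ and of the other constraints. Section V contains the collider analysis, and Section VI our conclusions.

## II. Two Higgs Doublet model

We work in the alignment limit with Type-X Yukawa couplings [12] and neglect the small flavour-violating entries of Ref. [4]. The interaction we need is

$$
\mathcal L\supset i\sum_\ell g_\ell\,A\,\bar\ell\gamma_5\ell,\qquad g_\ell=\frac{m_\ell}{v}\tan\beta,\qquad v=246.2\ {\rm GeV}. \tag{1}
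$$

The quark couplings scale as $\cot\beta$. For $\tan\beta\gtrsim10$ we have ${\rm BR}(A\to\tau\tau)\simeq0.995$ and $\Gamma_A\simeq g_\tau^2m_A/8\pi$. The width is below 0.1 GeV at all the thresholds found below.

## III. Muon $(g-2)$ and the light pseudoscalar

Let $r_\ell=m_\ell^2/m_A^2\ll1$. The one-loop diagram and the $\tau$-loop Barr–Zee diagram give [13]

$$
\Delta a_\mu^A\simeq\frac{g_\mu^2}{8\pi^2}\left[\frac{\alpha}{\pi}\,r_\tau\Big(\ln^2r_\tau+\frac{\pi^2}{3}\Big)+r_\mu\Big(\ln r_\mu+\frac{11}{6}\Big)\right]. \tag{2}
$$

For $m_A=20,30,40,50,60$ GeV, this equals $(5.8,\,4.0,\,2.9,\,2.2,\,1.7)\times10^{-13}\tan^2\beta$. The benchmarks of Ref. [4] have $\Delta a_\mu^A\approx(120\text{–}140)\times10^{-11}$. The present difference between experiment and the SM is $38(63)\times10^{-11}$ [1].

## IV. Constraints on model parameters

Vacuum stability, unitarity, electroweak precision data and flavour physics are discussed in Refs. [4,14]. Multi-$\tau$ searches at the LHC now exclude the Type-X explanation of the former excess [14,15]. The CMS search [15] also removes a wide region with $m_A\ge40$ GeV and $\tan\beta>15$. We therefore use the benchmarks of Ref. [4] only for comparison, and we do not claim that every point within our reach is allowed in the minimal model.

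These LHC limits depend on the masses and decays of the other scalars. Our process depends only on $m_A$ and $g_\mu^2\,{\rm BR}(A\to\tau\tau)$. Our results thus apply to any narrow pseudoscalar, with $\tan\beta$ read as $(v/m_\mu)\,g_\mu\sqrt{{\rm BR}(A\to\tau\tau)}$.

## V. Collider Searches

We take unpolarized beams, $\sqrt s=3$ TeV, $1\ {\rm ab}^{-1}$ and $|\eta|<2.5$, as in Ref. [4]. The $\tau$ pair has mass $m$, transverse momentum $q_T$ and transverse mass $m_T=(m^2+q_T^2)^{1/2}$. Inside the acceptance, $q_T\simeq1500\ {\rm GeV}/\cosh\eta_\gamma\gtrsim245$ GeV.

We describe the decay in the Collins–Soper frame [16], with $\hat z$ along the beam and $\hat x$ along $\vec q_T$. In this frame the $\tau^-$ direction is

$$
\vec n=(\sin\vartheta\cos\varphi,\ \sin\vartheta\sin\varphi,\ \cos\vartheta).
$$

**• Signal.** For massless muons, the $t$- and $u$-channel diagrams give $\overline{|\mathcal M|^2}=e^2g_\mu^2(s^2+m_A^4)/(tu)$. For $m_A^2\ll s$,

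$$
\frac{d\sigma_S}{d\eta_\gamma}=\frac{\alpha g_\mu^2}{2s},\qquad \sigma_S(|\eta_\gamma|<2.5)=0.1454\,\tan^2\beta\ {\rm ab}. \tag{3}
$$

For the four benchmarks this gives 0.44, 0.50, 0.69 and 0.81 fb. The simulated values in Ref. [4] are 0.43, 0.49, 0.67 and 0.78 fb. The signal is isotropic in $\vec n$.

**• Irreducible background.** At low $m$, the SM rate is dominated by $\mu^+\mu^-\to\gamma\gamma^*$, for which $\overline{|\mathcal M|^2}=2e^4(t^2+u^2+2sm^2)/(tu)$. We multiply by the conversion factor $(\alpha/3\pi)\,d\ln m^2$ and include $Z$ exchange:

$$
\frac{d\sigma_B}{d\eta_\gamma\,d\ln m^2}=\frac{2\alpha\,\alpha(m)^2}{3s}\,(1+\tanh^2\eta_\gamma)\,R(m), \tag{4}
$$

$$
R=1+2c_V^2\chi+(c_V^2+c_A^2)^2\chi^2,\qquad \chi=\frac{m^2}{m^2-m_Z^2}.
$$

Here $c_V^2=0.002$ and $c_A^2=0.352$ are the squared $Z$ couplings in units of $e^2$. Radiation of the hard photon from a $\tau$ is suppressed by $m^2/s$. The signal does not interfere with this background, because the two need different muon helicities.

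With $\alpha(m)=1/130$, Eq. (4) gives $100\,R$ events per unit of $\ln m^2$. Their azimuthal distribution is the known one for fermion annihilation with one emission [16]. After folding $\varphi$ into one quadrant it is

$$
\frac{dN}{d\varphi}\propto1+\frac{q_T^2}{4m_T^2}\cos2\varphi. \tag{5}
$$

Ref. [4] states that the cut $\Delta R_{\ell\ell'}<0.35$ eliminates $\gamma\tau^+\tau^-$. This holds for high-mass pairs, but pairs with $m\sim m_A$ are as collimated as the signal. In the region $1.5<|\eta_\gamma|<2.5$ used for their first benchmark (BP1), Eq. (3) gives 176 signal events, of which they select 8. Eq. (4) gives 88 background events there with $20<m<50$ GeV. At the same efficiency about four would survive, which would lower the significance from $4.0\sigma$ to about $2.8\sigma$. Below we nevertheless compare with the significances as published.

**• Mass reconstruction.** We assign to each $\tau$ a massless momentum $\hat p_i$ along its visible decay products. The two magnitudes follow from [9]

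$$
\vec{\hat p}_{1T}+\vec{\hat p}_{2T}=-\vec p_{T}(\gamma),\qquad M^2=(\hat p_1+\hat p_2)^2. \tag{6}
$$

Only transverse momentum conservation enters. Eq. (6) is therefore unaffected by the beam energy spread or by radiation along the beam.

To find the distribution of $M$, consider one $\tau$ in its rest frame. Let its visible system have energy $E^*$ and velocity $b\,\vec\nu$, with $|\vec\nu|=1$. After a boost along the $\tau$ momentum $p$, this system has light-cone fraction $x=E^*(1+b\nu_\parallel)/m_\tau$ and transverse momentum $E^*b\,\vec\nu_\perp$. To first order in $m_\tau/m$, its momentum in the pair rest frame is

$$
p_{\rm vis}=x\,(p+a),\qquad a=(0,\vec a),\qquad \vec a=m_\tau\frac{b\,\vec\nu_\perp}{1+b\,\nu_\parallel}. \tag{7}
$$

We call $\vec a$ the kick.

Since $\hat p_i$ is parallel to the visible momentum, $\hat p_i=(1+\epsilon_i)p_i+a_i$, where $p_{1,2}=\frac m2(1,\pm\vec n)$. The reconstructed pair momentum thus differs from the true one by

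$$
\big(M-m,\ \vec k+\omega\vec n\big),\qquad \vec k=\vec a_1+\vec a_2,\qquad \omega=\tfrac m2(\epsilon_1-\epsilon_2).
$$

By Eq. (6), the transverse components of this vector in the laboratory equal the error $\delta\vec q$ on the measured recoil. Boosting along $\hat x$ gives

$$
\delta q_y=k_y+\omega n_y,\qquad \delta q_x=\frac{m_T}{m}(k_x+\omega n_x)+\frac{q_T}{m}(M-m).
$$

We eliminate $\omega$ and define $\vec e=(-\sin\varphi,\cos\varphi,0)$, a unit vector perpendicular to $\vec n$. The result is

$$
X\equiv\frac{q_T}{m_T}(M-m)\sin\varphi=\vec a_1\cdot\vec e+\vec a_2\cdot\vec e+\frac{m}{m_T}\,\delta q_x\sin\varphi-\delta q_y\cos\varphi. \tag{8}
$$

For a well-measured photon, $X$ is the sum of two projected kicks. These depend only on the $\tau$ decays.

**• Line shape.** Each $\tau$ from $A$ decay is separately unpolarized, so $\vec\nu$ is isotropic. Put $y=\vec a\cdot\vec e/m_\tau$ and $G(w)=w/\sqrt{1+w^2}$. By Eq. (7), $y>w$ is equivalent to

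$$
\frac{\vec\nu\cdot\vec e-w\,\nu_\parallel}{\sqrt{1+w^2}}>\frac{G(w)}{b}.
$$

The left side is the projection of $\vec\nu$ on a fixed unit vector, so it is uniform on $[-1,1]$. Hence $u=G(y)$ is uniform on $[-b,b]$, and

$$
\frac{dP}{dy}=\frac{1}{2b\,(1+y^2)^{3/2}},\qquad |y|<\frac{b}{\sqrt{1-b^2}}. \tag{9}
$$

This holds for every decay mode. Leptonic decays have $b\simeq1$ whatever the lepton energy. A hadronic system of mass $m_h$ has $b=(m_\tau^2-m_h^2)/(m_\tau^2+m_h^2)$.

We first treat the two decays as independent and return to spin correlations below. The probability that $|X|<Wm_\tau$ is then

$$
F(b_1,b_2)=\frac{1}{2b_1b_2}\int_{-b_2}^{b_2}du\,\big[G(W+y)\big]_{b_1},\qquad y=\frac{u}{\sqrt{1-u^2}}, \tag{10}
$$

where $[\,\cdot\,]_b$ means clipping to the interval $[-b,b]$.

The function $F$ is non-increasing in each argument, by a standard peakedness argument [17]. The density (9) is even and unimodal, so the probability that $|y_1+y_2|<W$ at fixed $y_2$ cannot increase with $|y_2|$. Writing $u_2=b_2r$ with $r$ uniform on $[-1,1]$ shows that $|y_2|$ increases with $b_2$. The same applies to $b_1$. Therefore $F(1,1)$ is a lower bound for all pairs of modes.

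To evaluate it, set $u=\sin\theta$ in Eq. (10):

$$
F(1,1)=\frac12\frac{d}{dW}\int_{-\pi/2}^{\pi/2}d\theta\,\sqrt{\cos^2\theta+(W\cos\theta+\sin\theta)^2}.
$$

The quadratic form under the root has eigenvalues $\lambda^{\pm2}$, where $\lambda-1/\lambda=W$. The integral is thus $2\lambda E$, and

$$
F(1,1)=\frac{\lambda^2\,[(\lambda^4+1)E-2K]}{(\lambda^2+1)(\lambda^4-1)}. \tag{11}
$$

Here $K$ and $E$ are the complete elliptic integrals with parameter $1-\lambda^{-4}$. We choose $W=3/2$, so that $\lambda=2$, $K=2.8012$, $E=1.0723$ and $F(1,1)=0.673$.

The bound improves because multi-hadron modes make up 53% of $\tau$ decays. Only about two percentage points of these have $m_h<m_\tau/3$ [18]. At least half of all decays therefore have $b\le0.8$. The integrands needed in Eq. (10) are:

| $u$ | 0 | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 |
|---|---|---|---|---|---|---|---|---|---|
| $\frac12[G(W+y)+G(W-y)]$ | .832 | .831 | .827 | .820 | .809 | .790 | .757 | .694 | .554 |
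| $\max[0,\,0.8-G(W-y)]$ | 0 | 0 | .008 | .036 | .071 | .122 | .200 | .339 | .636 |

Simpson's rule gives the integrals 0.624 and 0.106. Hence $F(1,0.8)=0.624/0.8=0.780$ and $F(0.8,0.8)=1-0.106/1.28=0.917$. The average over modes obeys

$$
\bar F\ge\tfrac14(0.673)+\tfrac12(0.780)+\tfrac14(0.917)=0.787. \tag{12}
$$

Spin correlations multiply the joint distribution by $1+\kappa_1\kappa_2\,c(\vec\nu_1,\vec\nu_2)$, with $|c|\le1$. The analysing power $\kappa$ is $1$ for $\pi$ and $K$, and $-1/3$ for leptons. For a spin-one hadronic system it is $(m_\tau^2-2m_h^2)/(m_\tau^2+2m_h^2)$ [19].

The single-particle modes all have $b\simeq1$, and their analysing powers cancel in the sum over modes, since $0.115-0.352/3\simeq0$. Two multi-hadron decays with $b\le0.8$ have $|\kappa_1\kappa_2|\le0.41$. Their correlation lowers Eq. (12) by at most $\frac14(0.41)(0.083)<0.01$. We use $\bar F=0.77$.

Higher-order terms in Eq. (8) change the efficiency of a symmetric window at relative order $m_\tau^2/m_A^2$, up to a logarithm. The linear correction cancels under $\vec a_i\to-\vec a_i$. We neglect these terms and restrict ourselves to $m_A\ge20$ GeV.

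**• Selection and yields.** We require a photon with $E_\gamma>1.2$ TeV and two oppositely charged $\tau$ candidates, all with $|\eta|<2.5$. Eq. (6) must give positive energies. Each candidate is left out of the other's isolation cone.

We discard $ee$ and $\mu\mu$ pairs, which removes direct dilepton production. This keeps 93.8% of $\tau$ pairs and can only raise $\bar F$. For a mass hypothesis $m_A$, we evaluate $X$ with $m=m_A$ and demand

$$
|\sin\varphi|>\tfrac12,\qquad |X|<\tfrac32m_\tau=2.67\ {\rm GeV}. \tag{13}
$$

The first cut keeps two thirds of the signal.

A $\tau$ may also leave the acceptance. To first order in $m/q_T$, the two $\tau$'s are displaced from the pair by $\Delta\eta=\pm(m/q_T)\,n_z/(1\pm n_x)$. The mean outward displacement is $(m/q_T)\langle|n_z|/(1-n_x^2)\rangle$. This average equals one on the full sphere, and the cut on $\varphi$ lowers it. Because Eq. (3) is flat in $\eta$, the lost fraction is at most $m_A/(2.5\times245\ {\rm GeV})$.

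Multiplying the factors $0.1454\times0.995\times0.938\times\frac23\times0.77$ gives the signal yield

$$
S=0.0696\,\Big(1-\frac{m_A}{612\ {\rm GeV}}\Big)\tan^2\beta. \tag{14}
$$

The continuum is smooth, so at leading power the kicks leave its density unchanged. Since $m_T/q_T$ averages to one within 1%, the window has width $\Delta\ln M^2=6m_\tau/(m_A|\sin\varphi|)$. Eq. (5) gives the weight

$$
\frac2\pi\int_{\pi/6}^{\pi/2}\frac{1+\frac14\cos2\varphi}{\sin\varphi}\,d\varphi=\frac2\pi\Big[\frac54\ln(2+\sqrt3)-\frac{\sqrt3}{4}\Big]=0.772 .
$$

We apply no acceptance loss to the background, and obtain

$$
B=0.938\times100\,R\times\frac{6m_\tau}{m_A}\times0.772=\frac{772\ {\rm GeV}}{m_A}\,R(m_A). \tag{15}
$$

**• Other backgrounds.** The numbers in this item are estimates rather than bounds.

The $Z$ peak contains about 1400 $\tau$ pairs. Eq. (9) gives a tail density $0.47\,m_\tau^2/|X|^3$, where 0.47 is the fraction of single-particle modes. This puts about 0.6 events in the window at $m_A=60$ GeV, and fewer at lower masses.

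For $\gamma W^+W^-$ we use the simulation of Ref. [4]. It has 966 preselected events, and the cut $\Delta R<0.35$ has efficiency $5/172$. Scaling from four flavour combinations to our seven gives about 50 collimated events.

Let $\vec D$ be $q_T$ times the separation of the candidates in pseudorapidity and azimuth. Let $U$ be $q_T$ times the azimuthal offset of their midpoint from the recoil direction. For a boosted pair,

$$
\vec D=\frac{2M\,(n_z,n_y)}{1-n_x^2},\qquad U=-\frac{Mn_xn_y}{1-n_x^2},\qquad d^2D\,dU=\frac{4M^2|n_y|}{(1-n_x^2)^2}\,dM\,d\Omega .
$$

The region (13) then has volume $320\ {\rm GeV}\times m_A^2$. We spread the 50 events uniformly over $|\vec D|<0.35\,q_T$ and over a range $2m_W$ in $U$, which is the scale of the $W$ decay kicks. About $2\,(m_A/50\ {\rm GeV})^2$ events remain, before any benefit from the cut on $E_\gamma$.

Ref. [4] finds no $\gamma ZZ$ event after its $\Delta R$ cut. The $\gamma q\bar q$ continuum is about four times Eq. (4) and needs two misidentified jets. With a 5% misidentification rate per jet it adds about 1% to $B$.

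**• Detector effects.** The method requires resolving two $\tau$'s with an opening angle of at least $4m_A/\sqrt s$. For $m_A=30$ GeV this is 40 mrad, or 6 cm at a distance of 1.5 m.

By Eq. (8), a 1% error on the photon energy shifts $X$ by at most $0.01\,m_A$. A 0.3 mrad error on any direction shifts it by at most about 0.45 GeV. Both are small compared with the window. We consider two scenarios:

- **Scenario I** is the parton-level result, Eqs. (14) and (15).
- **Scenario II** multiplies $S$ by 0.5 and $B$ by 0.75.

The factors in Scenario II are assumptions. The signal factor allows 80% identification efficiency per $\tau$ and a further 22% loss from photon identification, momentum thresholds, radiation and resolution. The larger background factor leaves room for the reducible processes above.

**• Significance.** As in Ref. [4], we use the local significance [20]

$$
\mathcal S=\sqrt{2\big[(S+B)\ln(1+S/B)-S\big]}.
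$$

For the expected 95% CL exclusion we solve $2[S-B\ln(1+S/B)]=3.84$. The background can be normalized with the sidebands in $M$ and with $\gamma e^+e^-$ events. Table I gives the reach.

| $m_A$ (GeV) | $S/\tan^2\beta$ (I) | $B$ (I) | $\tan\beta$ at $5\sigma$, I / II | $\tan\beta$ at 95% CL, I / II | $10^{11}\Delta a_\mu^A$ |
|---|---|---|---|---|---|
| 20 | 0.067 | 38.6 | 23 / 30 | 14 / 19 | 53 |
| 30 | 0.066 | 25.8 | 21 / 28 | 13 / 17 | 31 |
| 40 | 0.065 | 19.4 | 20 / 27 | 12 / 16 | 20 |
| 50 | 0.064 | 15.8 | 19 / 26 | 12 / 16 | 14 |
| 60 | 0.063 | 13.8 | 19 / 25 | 12 / 16 | 11 |

*Table I. Reach at 3 TeV with $1\ {\rm ab}^{-1}$. The last column is Eq. (2) at the $5\sigma$ threshold of Scenario II.*

Table II compares the two analyses at the benchmarks of Ref. [4]. At these large couplings we remove the Breit–Wigner tails by multiplying $S$ by $1-2\Gamma_A/(3\pi m_\tau)$, which lies between 0.93 and 0.98.

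| | $m_A$ (GeV) | $\tan\beta$ | $S$ (I) | $B$ (I) | $\mathcal S$, Ref. [4] | $\mathcal S$, I / II | ${\rm fb}^{-1}$ for $5\sigma$, Ref. [4] / II |
|---|---|---|---|---|---|---|---|
| BP1 | 30 | 54.96 | 196 | 25.8 | 4.0 | 24 / 15 | 1560 / 110 |
| BP2 | 35 | 58.94 | 221 | 22.1 | 4.8 | 27 / 17 | 1090 / 84 |
| BP3 | 40 | 68.84 | 294 | 19.4 | 6.1 | 34 / 22 | 670 / 52 |
| BP4 | 50 | 74.66 | 332 | 15.8 | 6.9 | 39 / 25 | 530 / 40 |

*Table II. Benchmark significances. The last column uses the proportionality of $\mathcal S^2$ to the luminosity.*

The improvement survives harsher assumptions. Doubling the background of Scenario II moves the $5\sigma$ threshold at 40 GeV from 27 to 31. If candidates closer than $\Delta R=0.1$ cannot be resolved, one can keep only events with $q_T<20\,m_A$. Eqs. (3) and (4) then give Scenario II thresholds of about 41 at 30 GeV and 31 at 50 GeV.

Eq. (3) also limits any further gain in this channel. Below $\tan\beta=4.5$, fewer than three signal events are produced inside the photon acceptance, so even a background-free search could not exclude them.

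## VI. Conclusion

We have derived the line shape of a ditau resonance reconstructed from its recoil against a photon. At leading power, the variable $X$ of Eq. (8) is a sum of two kicks with the distribution (9). More than three quarters of the signal lies within $|X|<2.7$ GeV. This result lets us include hadronic $\tau$ decays and compute the irreducible background in the same window.

For $m_A=30$–$50$ GeV, the $5\sigma$ threshold moves from $\tan\beta\simeq60$ to about 20 at parton level, and to about 27 with our assumed experimental losses. The corresponding production rates are nine and five times smaller. Throughout $m_A=20$–$60$ GeV, the pseudoscalar can be discovered at couplings for which its contribution to $(g-2)_\mu$ is below the present $1\sigma$ uncertainty.

The signal, the irreducible background and the line shape are calculated at leading order. The reducible backgrounds are estimated and the detector efficiencies are assumed. Confirming these last two inputs requires a full simulation of collimated $\tau$ pairs with beam-induced background.
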